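\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Mf}{\mathbf{Mf}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Lau}{A(\!(t^{-1})\!)}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
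\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Reducedness of Quot schemes on the projective line via marked bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bbbk$ be an algebraically closed field of any characteristic and $\cE$ a vector bundle of rank $m$ on $\PP^1$. Ramkumar conjectured that all Quot schemes of $\cE$ are reduced. We disprove this conjecture and determine exactly the ranks in which it holds: the schemes of quotients of rank $r$ are reduced for every $\cE$ if and only if $r\leq 1$ or $r\geq m-1$. Thus the conjecture is true for $m\leq 3$ and false for every $m\geq 4$. It fails for $\cO(2)\oplus\cO^2\oplus\cO(-2)$, and nilpotents of arbitrarily large order occur already for $m=4$. The proofs rest on the explicit equations of an open cover given by marked bases over quasi-stable modules.
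\end{abstract}

\maketitle

\section*{Introduction}

A marked basis is a set of generators with prescribed head terms, which are not required to come from a term order. Such bases were studied over strongly stable ideals in \cite{CR}. Albert, Bertone, Roggero and Seiler \cite{ABRS} developed them over quasi-stable modules in any characteristic, and showed that they yield, up to changes of coordinates, an affine open cover of the Quot schemes of a trivial bundle on projective space. Since these charts are open and are described over an arbitrary ring of coefficients, their equations retain all nilpotents of the Quot scheme.

In the present paper we use this idea to decide whether \emph{Quot schemes on the projective line} are reduced. In higher dimension, non-reduced Hilbert and Quot schemes are well known \cite{Mum,Vak,JS}. On $\PP^1$ the known results point the other way. The Quot schemes of a trivial bundle are smooth and irreducible \cite{Str}. Those of an arbitrary vector bundle can be singular and reducible, but they are irreducible and generically smooth in large degree \cite[Theorem 6.4]{PR}, and the components of the locus of locally free quotients have a combinatorial classification \cite{LL}. Recently, Ramkumar classified the smooth ones and proved that all Borel-fixed points lie on a common component \cite[Theorems B and E]{Ram}. He then conjectured \cite[Section 1.4]{Ram} that \emph{for every locally free sheaf $\cE$ on $\PP^1$, the scheme $\Quot_{\PP^1}(\cE)$ is reduced}.

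We settle this conjecture for every pair of ranks. For quotients of rank $r$ of bundles of rank $m$, it is true if $\min\{r,m-r\}\leq 1$ and false in all other cases, whatever the characteristic (Theorem \ref{thm:main}).

Once notations are fixed (Section \ref{sec:not}), the first part of the paper adapts the method of \cite{ABRS} to an arbitrary bundle $\cE=\oplus_i\cO(-d_i)$ on $\PP^1$. We introduce the relevant marked bases in Section \ref{sec:marked} and prove in Section \ref{sec:cover} that they give an open cover (Theorem \ref{thm:cover}). In Section \ref{sec:eq} we find the equations of every chart in closed form (Theorem \ref{thm:eq}). The change of coordinates used there is the state space description of a transfer matrix, which is classical in linear systems theory \cite{Kai}; see \cite{RR} for its relation with the Quot schemes of a trivial bundle.

In the second part we analyse these equations. In Section \ref{sec:nonred} we obtain non-reduced Quot schemes, in all ranks $2\leq r\leq m-2$, as soon as four of the weights satisfy $d_1+2\leq d_2\leq d_3\leq d_4-2$. The order of the nilpotents grows with the two gaps (Theorem \ref{thm:nonred}). For $m=4$ we identify the singularity: up to a smooth factor, it is the scheme of pairs of polynomials whose product is zero. Its ideal is the generic Gaussian ideal, whose embedded component is known \cite{CVV}; the new point is that it occurs on these Quot schemes.

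In Section \ref{sec:rankone} we prove reducedness for quotients of rank one, by an induction that controls the syzygies of the equations (Theorem \ref{thm:radical}). In Section \ref{sec:tangent} we observe that a Quot scheme on $\PP^1$ always has the same tangent spaces as its reduction. Hence our nilpotents come from embedded components and cannot be detected, as in Mumford's example, by an excess of tangent vectors. The smallest of our counterexamples is written out in Section \ref{sec:example}.

\section{Notations and Generalities}\label{sec:not}

Throughout, $\Bbbk$ is an algebraically closed field and $A$ a Noetherian $\Bbbk$-algebra. Let $x_0<x_1$ be the coordinates of $\PP^1$, let $\infty$ be the point $x_0=0$ and put $t=x_1/x_0$, so that $\PP^1\setminus\{\infty\}=\Af^1=\Spec\Bbbk[t]$. Every vector bundle on $\PP^1$ splits, so we may write
\[
\cE=\bigoplus_{i=1}^m\cO(-d_i)e_i
\]
for a \emph{weight vector} $(d_1,\dots,d_m)\in\ZZ^m$. For $\cJ\subseteq\{1,\dots,m\}$, we denote by $\cE_\cJ$ the sum of the summands with index in $\cJ$. We use the same symbols for the pull-backs to $\PP^1_A$. Setting $x_0=1$ identifies the sections of $\cE$ over $\Af^1_A$ with $A[t]^m$.

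The $A$-points of the projective scheme $\Quot^{r,\ell}(\cE)$ are the quotients $\cE\to\cQ$ on $\PP^1_A$ that are flat over $A$ and have fibres of rank $r$ and degree $\ell$. The scheme $\Quot_{\PP^1}(\cE)$ is the disjoint union of these. The tangent space at a closed point with kernel $\cK$ is $\Hom(\cK,\cQ)$; see \cite[Theorem 2.2.4, Proposition 2.2.7]{HL}. The group $\GL_2(\Bbbk)$ acts on $\Quot^{r,\ell}(\cE)$ by linear changes of $x_0,x_1$.

For $\theta\in\Lau$ we write $\deg\theta\leq\delta$ if the coefficient of $t^k$ in $\theta$ vanishes for all $k>\delta$. A monic polynomial $u\in A[t]$ of degree $n$ is a unit of $\Lau$, and its zero scheme is closed in $\PP^1_A$. Let $\Omega_u$ be the complement of this zero scheme. Expanding in $t^{-1}$, we see that for $h\in A[t]$
\begin{equation}\label{eq:degree}
h/u\text{ extends to a section of }\cO(\delta)\text{ on }\Omega_u
\iff \deg(h/u)\leq\delta\iff\deg h\leq n+\delta ,
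\end{equation}
and that the extension is unique.

We will use the following standard criterion.

\begin{lemma}[{\cite[Tag 00ME]{Stacks}}]\label{lem:flat}
Let $\mathcal F\to\mathcal G$ be a morphism of coherent sheaves on $\PP^1_A$, with $\mathcal G$ flat over $A$. If it is injective on every fibre, then it is injective and its cokernel is flat over $A$.
\end{lemma}

\section{Quasi-stable Modules and Marked Bases on the Line}\label{sec:marked}

In two variables, the saturated quasi-stable modules of \cite{ABRS} are the monomial modules
\begin{equation}\label{eq:U}
U=\bigoplus_{i\in\cI}(x_1^{n_i})e_i,\qquad \cI\subseteq\{1,\dots,m\},\quad n_i\geq0,
\end{equation}
with Pommaret basis $\cP(U)=\{x_1^{n_i}e_i\mid i\in\cI\}$. The reader may take \eqref{eq:U} as a definition. Given $U$, we always write $\cJ=\{1,\dots,m\}\setminus\cI$ and $n=\sum_{i\in\cI}n_i$. After setting $x_0=1$, the set of terms outside $U$ is
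\[
\cN(U)=\cN_0(U)\cup\{t^ae_j\mid j\in\cJ,\ a\geq0\},\qquad
\cN_0(U)=\{t^ae_i\mid i\in\cI,\ 0\leq a<n_i\}.
\]
We denote by $\langle\,\cdot\,\rangle$ the span over $A[t]$ and by $\langle\,\cdot\,\rangle^A$ the span over $A$.

\begin{definition}
A \emph{$\cP(U)$-marked set} over $A$ is a family $G=\{f_i\}_{i\in\cI}$ in $A[t]^m$ such that $f_i-t^{n_i}e_i\in\langle\cN(U)\rangle^A$. We call $t^{n_i}e_i$ the \emph{head term} of $f_i$.
\end{definition}

The other terms of $f_i$ may have larger degree than the head term, as for the non-homogeneous marked bases of \cite{BCR}. On the affine line, every marked set is a \emph{marked basis}, in the following sense.

\begin{lemma}\label{lem:basis}
For every $\cP(U)$-marked set $G$, we have $A[t]^m=\langle G\rangle\oplus\langle\cN(U)\rangle^A$.
\end{lemma}

\begin{proof}
For $b\geq 0$, every term of $t^bf_i-t^{n_i+b}e_i$ either lies in $\cN(U)$ or equals $t^{n_l+b'}e_l$ with $l\in\cI$ and $0\leq b'<b$. By triangularity, the elements $t^bf_i$ together with $\cN(U)$ form an $A$-basis of $A[t]^m$.
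\end{proof}

It remains to control the point $\infty$. Write
\begin{equation}\label{eq:PW}
f_i=\sum_{l\in\cI}P_{il}\,e_l-\sum_{j\in\cJ}W_{ij}\,e_j .
\end{equation}
Here $W$ is an arbitrary matrix over $A[t]$, the entry $P_{ll}$ is monic of degree $n_l$, and $\deg P_{il}<n_l$ for $i\neq l$. Thus $P$ ranges over the $A$-points of an affine space $\Af_U$ of dimension $n|\cI|$, and $\det P$ is monic of degree $n$.

\begin{definition}
The \emph{transfer matrix} of $G$ is the matrix $\Theta=P^{-1}W$ over $\Lau$. The marked basis $G$ is \emph{admissible} if
\[
\deg\Theta_{ij}\leq d_i-d_j\qquad\text{for all } i\in\cI,\ j\in\cJ .
\]
We denote by $\underline{\Mf}_U(A)$ the set of admissible $\cP(U)$-marked bases over $A$.
\end{definition}

Extension of scalars makes $\underline{\Mf}_U$ a functor on Noetherian $\Bbbk$-algebras.

\section{Quasi-stable open cover of the Quot scheme}\label{sec:cover}

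The following is the counterpart, for arbitrary weights on $\PP^1$, of the open cover constructed in \cite{ABRS} for trivial bundles.

\begin{theorem}\label{thm:cover}\
\begin{enumerate}[(i)]
\item Let $U$ be as in \eqref{eq:U}, and put $r=|\cJ|$ and $\ell=n-\sum_{j\in\cJ}d_j$. The functor $\underline{\Mf}_U$ is represented by an open subscheme $\Mf_U$ of $\Quot^{r,\ell}(\cE)$.
\item The $\GL_2(\Bbbk)$-translates of the schemes $\Mf_U$ cover $\Quot_{\PP^1}(\cE)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i): for an $A$-point $\cE\to\cQ$ of $\Quot^{r,\ell}(\cE)$, let $\cT$ be the cokernel of $\cE_\cJ\to\cQ$. Its formation commutes with base change. Consider the condition
\begin{equation}\label{eq:open}
\cT\text{ is supported in }\Af^1_A\text{, and }\cN_0(U)\text{ generates the $A$-module }T=H^0(\cT).
\end{equation}
The first part is an open condition on $\Spec A$. Where it holds, the support of $\cT$ is proper and affine over $A$, so $T$ is a finite $A$-module and the second part is open as well. We construct a natural bijection between the quotients satisfying \eqref{eq:open} and $\underline{\Mf}_U(A)$.

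Assume \eqref{eq:open}. On every fibre, $\cE_\cJ\to\cQ$ is a generically surjective map from a vector bundle of rank $r$ to a sheaf of rank $r$, hence it is injective. By Lemma \ref{lem:flat}, the sequence
\begin{equation}\label{eq:ext}
0\longrightarrow\cE_\cJ\longrightarrow\cQ\longrightarrow\cT\longrightarrow0
\end{equation}
is exact and $T$ is locally free over $A$, of rank $\ell-\deg\cE_\cJ=n$. So $\cN_0(U)$ is a basis of $T$, and $\cN(U)$ is an $A$-basis of $H^0(\Af^1_A,\cQ)$. Therefore the kernel of $A[t]^m\to H^0(\Af^1_A,\cQ)$ contains a unique $\cP(U)$-marked set $G$, and it equals $\langle G\rangle$ by Lemma \ref{lem:basis}.

The matrix $P$ of $G$ presents $T$, so $u=\det P$ annihilates $T$. On $\Omega_u$ we thus have $\cQ\simeq\cE_\cJ$, and the quotient map becomes a retraction $\gamma\colon\cE\to\cE_\cJ$. On $\Omega_u\cap\Af^1_A$, the relations $\gamma(f_i)=0$ give
\begin{equation}\label{eq:gamma}
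\gamma(e_i)=\sum_{j\in\cJ}\Theta_{ij}e_j,\qquad i\in\cI .
\end{equation}
Hence $\Theta_{ij}$ extends to a section of $\cO(d_i-d_j)$ on $\Omega_u$, and $G$ is admissible by \eqref{eq:degree}. Moreover, $G$ determines the quotient on both $\Af^1_A$ and $\Omega_u$, hence everywhere.

Conversely, let $G$ be admissible and $u=\det P$. By \eqref{eq:degree}, formula \eqref{eq:gamma} defines a retraction $\gamma\colon\cE\to\cE_\cJ$ on $\Omega_u$. On $\Omega_u\cap\Af^1_A$ the matrix $P$ is invertible, so $\ker\gamma$ is generated by $G$ there. Thus $\gamma$ and $A[t]^m\to A[t]^m/\langle G\rangle$ glue to a quotient $\cE\to\cQ$. By Lemma \ref{lem:basis}, the sheaf $\cQ$ is flat and fits in an exact sequence \eqref{eq:ext} in which $\cT$ is supported in $\Af^1_A$ and $T$ has basis $\cN_0(U)$. So $\cQ$ has rank $r$ and degree $\ell$, satisfies \eqref{eq:open}, and has marked basis $G$.

Item (ii): let $\cE\to\cQ$ be a closed point. After a change of coordinates, $\cQ$ is locally free at $\infty$. Choose $\cJ$ such that $\cE_\cJ\to\cQ$ is an isomorphism on the fibres at $\infty$. Then $\cT$ is supported in $\Af^1$, and the $\Bbbk[t]$-module $T$ is generated by the $e_i$ with $i\in\cI$, where $\cI$ is the complement of $\cJ$. Let $T_i\subseteq T$ be generated by the $e_l$ with $l\in\cI$ and $l\leq i$. For $i\in\cI$ put $n_i=\dim T_i/T_{i-1}$. As $T_i/T_{i-1}$ is cyclic, it has basis $e_i,\dots,t^{n_i-1}e_i$. Hence \eqref{eq:open} holds for the corresponding $U$.
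\end{proof}

\section{The equations of $\Mf_U$}\label{sec:eq}

Let $V$ be the $\Bbbk$-vector space with basis $\cN_0(U)$. For $P\in\Af_U(A)$, let $T$ be the quotient of $\oplus_{i\in\cI}A[t]e_i$ by the rows of $P$. Lemma \ref{lem:basis} identifies $T$ with $V\otimes A$. We denote by $X=X(P)$ the multiplication by $t$ on $T$, and by $v_i=v_i(P)$ the class of $e_i$. Each entry of $X$ and of $v_i$ is $0$, $1$ or, up to sign, a coefficient of $P$.

\begin{theorem}\label{thm:eq}
Let $h=\sum_{i\in\cI,j\in\cJ}\max\{d_i-d_j+1,0\}$. Then $\Mf_U$ is the product of $\Af^h$ with the closed subscheme of $\Af_U\times(V^*)^\cJ$ formed by the pairs $(P,(\xi_j)_{j\in\cJ})$ such that
\begin{equation}\label{eq:main}
\xi_jX^kv_i=0\qquad\text{for } i\in\cI,\quad j\in\cJ,\quad 0\leq k\leq d_j-d_i-2 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $P$. Giving $W$ is the same as giving a matrix $\Theta$ over $\Lau$ such that $P\Theta$ has entries in $A[t]$. This condition says that for each $j$ the $A[t]$-linear map
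\[
\bigoplus_{i\in\cI}A[t]e_i\longrightarrow\Lau/A[t],\qquad e_i\longmapsto\Theta_{ij},
\]
factors through $T$. Taking the coefficient of $t^{-1}$ is a bijection from $\Hom_{A[t]}(T,\Lau/A[t])$ to $\Hom_A(T,A)$; its inverse sends $\xi$ to the map $y\mapsto\sum_{k\geq0}\xi(X^ky)t^{-k-1}$. Therefore the transfer matrices of the marked sets with the given $P$ are exactly the matrices
\[
\Theta_{ij}=\Pi_{ij}+\sum_{k\geq0}(\xi_jX^kv_i)\,t^{-k-1},
\]
where $\Pi_{ij}\in A[t]$ and $\xi_j\in V^*\otimes A$ are arbitrary and are determined by $\Theta$. Admissibility means that $\deg\Pi_{ij}\leq d_i-d_j$, which leaves $h$ free coefficients, and that \eqref{eq:main} holds. All of this is natural in $A$.
\end{proof}

\begin{corollary}\label{cor:Z}
Let $Z\subseteq\End(V)\times V^\cI\times(V^*)^\cJ$ be defined by \eqref{eq:main}, where the entries of $X$, $v_i$, $\xi_j$ are now independent variables. Then $\GL(V)\times\Mf_U$ is isomorphic to an open subscheme of $\Af^h\times Z$. In particular, $\Mf_U$ is reduced if $Z$ is.
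\end{corollary}

\begin{proof}
The map $(g,P)\mapsto(gX(P)g^{-1},(gv_i(P))_i)$ identifies $\GL(V)\times\Af_U$ with the open subscheme of $\End(V)\times V^\cI$ where the vectors $X^av_i$, for $0\leq a<n_i$, form a basis. Indeed, $g$ is recovered from $g(t^ae_i)=X^av_i$, and $P$ from the expansions of the vectors $X^{n_i}v_i$ in this basis. Replacing also $\xi_j$ by $\xi_jg^{-1}$ leaves the equations \eqref{eq:main} unchanged.
\end{proof}

\section{Non-reduced Quot schemes}\label{sec:nonred}

For $a,b\geq1$, consider the generic polynomials $\varphi=\sum_{i=0}^a\varphi_it^i$ and $\psi=\sum_{j=0}^b\psi_jt^j$, and the ring
\[
C_{a,b}=\Bbbk[\varphi_0,\dots,\varphi_a,\psi_0,\dots,\psi_b]/(\text{coefficients of }\varphi\psi).
\]
This ring is studied in \cite{CVV}. We give a direct proof of the only property we need.

\begin{lemma}\label{lem:gauss}
Let $\mu=\min\{a,b\}$. The element $\eta=\varphi_\mu\psi_0$ of $C_{a,b}$ is nilpotent, and $\eta^\mu\neq0$.
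\end{lemma}

\begin{proof}
Over a domain, $\varphi\psi=0$ forces $\varphi=0$ or $\psi=0$. Hence $\eta$ lies in every prime ideal.

Let $\Delta=\prod_{k,l=1}^\mu(\sigma_k-\tau_l)$. This polynomial is symmetric in the $\sigma_k$ and in the $\tau_l$, and has degree $\mu$ in each variable. We define a linear form $\lambda$ on the polynomials of bidegree $(\mu,\mu)$ in the $\varphi_i$ and $\psi_j$ by
\[
\lambda(\varphi_{i_1}\cdots\varphi_{i_\mu}\psi_{j_1}\cdots\psi_{j_\mu})
=\text{coefficient of }\sigma_1^{i_1}\cdots\sigma_\mu^{i_\mu}\tau_1^{j_1}\cdots\tau_\mu^{j_\mu}\text{ in }\Delta .
\]
Since $\mu\leq a,b$, its value on $\bigl(\sum_{i+j=k}\varphi_i\psi_j\bigr)\varphi_{i_2}\cdots\varphi_{i_\mu}\psi_{j_2}\cdots\psi_{j_\mu}$ is a coefficient of $\Delta|_{\tau_1=\sigma_1}=0$. So $\lambda$ vanishes on the defining ideal of $C_{a,b}$ in this bidegree, whereas $\lambda(\varphi_\mu^\mu\psi_0^\mu)=1$.
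\end{proof}

For the rest of this section, we assume that, after renumbering the summands of $\cE$,
\begin{equation}\label{eq:gaps}
d_1+2\leq d_2\leq d_3\leq d_4-2,
\end{equation}
and we set
\[
a=d_4-d_3-1,\qquad b=d_2-d_1-1,\qquad n=a+b+1 .
\]
Let $Y$ be the variety of pairs $(u,p)$ of polynomials in $t$ with non-zero resultant, where $u$ is monic of degree $n$ and $\deg p\leq n+d_3-d_2$. It is a non-empty open subset of an affine space.

\begin{proposition}\label{prop:rankfour}
Let $m=4$ and $U=(1)e_1\oplus(x_1^n)e_3$. Then $\Mf_U$ has an open subscheme isomorphic to $Y\times\Spec C_{a,b}$.
\end{proposition}

\begin{proof}
A $\cP(U)$-marked set over $A$ consists of two elements
\begin{equation}\label{eq:markedfour}
f_1=e_1-y\,e_3-w\,e_2-w'e_4,\qquad f_3=u\,e_3-p\,e_2-\psi\,e_4,
\end{equation}
where $u$ is monic of degree $n$, $\deg y<n$, and $p,\psi,w,w'\in A[t]$ are arbitrary. Its transfer matrix has entries
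\[
\Theta_{32}=\frac pu,\qquad\Theta_{34}=\frac\psi u,\qquad
\Theta_{12}=\frac{yp+wu}u,\qquad\Theta_{14}=\frac{y\psi+w'u}u .
\]
Put $\varphi=yp+wu$. We have $n+d_3-d_4=b$, $n+d_1-d_2=a$ and $n+d_1-d_4<0$. By \eqref{eq:degree}, the marked set is therefore admissible if and only if
\begin{equation}\label{eq:admfour}
\deg p\leq n+d_3-d_2,\qquad\deg\psi\leq b,\qquad\deg\varphi\leq a,\qquad y\psi+w'u=0 .
\end{equation}

We restrict to the open subscheme where the resultant of $u$ and $p$ is invertible, that is, where $p$ is a unit of $A[t]/(u)$. There, every $\varphi$ equals $yp+wu$ for a unique pair $(y,w)$ with $\deg y<n$. The last condition in \eqref{eq:admfour} has a solution $w'$, necessarily unique, if and only if $u$ divides $y\psi$. Multiplying by the unit $p$, this is equivalent to $u$ dividing $\varphi\psi$. But $u$ is monic of degree $n$ and $\deg(\varphi\psi)\leq a+b<n$, so this happens if and only if $\varphi\psi=0$.

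Thus $G\mapsto((u,p),(\varphi,\psi))$ is a natural bijection from the $A$-points of our open subscheme to those of $Y\times\Spec C_{a,b}$.
\end{proof}

\begin{theorem}\label{thm:nonred}
Let $\cE$ be a bundle of rank $m\geq4$ satisfying \eqref{eq:gaps}, and let $2\leq r\leq m-2$. Then $\Quot^{r,\ell}(\cE)$ is non-reduced for some $\ell$. More precisely, one of its open subschemes carries a nilpotent function $\eta$ with $\eta^{\min\{a,b\}}\neq0$.
\end{theorem}

\begin{proof}
Choose a set $\cJ$ of $r$ indices which contains $2,4$ and whose complement $\cI$ contains $1,3$. Define $U'$ by $n_3=n$ and $n_i=0$ for all other $i\in\cI$. Let $\Mf_U$ be the scheme of Proposition \ref{prop:rankfour} for the first four summands of $\cE$.

In the description of Theorem \ref{thm:eq}, the coordinates on $\Mf_{U'}$ are the coefficients of $u=P_{33}$, which determine $X$, the vectors $v_i$ with $i\in\cI\setminus\{3\}$, the linear forms $\xi_j$ and the polynomials $\Pi_{ij}$. Forgetting the $v_i$, $\xi_j$, $\Pi_{ij}$ that involve an index larger than $4$ defines a morphism $\Mf_{U'}\to\Mf_U$. Setting them equal to zero defines a section of it, because each equation \eqref{eq:main} is linear in $v_i$ and in $\xi_j$. So the pull-back of functions from an open subscheme of $\Mf_U$ to its preimage is injective. We conclude by Lemma \ref{lem:gauss}, Proposition \ref{prop:rankfour} and Theorem \ref{thm:cover}.
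\end{proof}

\section{Quotients of rank one}\label{sec:rankone}

For quotients of rank one, the equations \eqref{eq:main} contain a single linear form $\xi$. In this section, $V$ is any vector space of dimension $n\geq0$, and $c=(c_1,\dots,c_q)\in\NN^q$. Let $B$ be the ring of polynomial functions of $(X,v_1,\dots,v_q)\in\End(V)\times V^q$, and let $R=B\otimes\Sym V$ be the ring of polynomial functions of these and of $\xi\in V^*$.

\begin{theorem}\label{thm:radical}
The ideal $\fa=(\xi X^kv_i\mid 1\leq i\leq q,\ 0\leq k<c_i)$ of $R$ is radical.
\end{theorem}

When all $c_i$ equal $1$, this is a special case of the reducedness of schemes of complexes \cite{DS}. In general, the locus $\xi\neq0$ is described by an ideal of the same kind in dimension $n-1$, and the difficulty is to exclude nilpotents along $\xi=0$. We do so by including in the induction a statement on syzygies, which we compute on a projective space in the spirit of the geometric technique of Kempf and Weyman \cite{Wey}.

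We grade $R$ by the degree in $\xi$, and subscripts refer to this grading. All our modules are also graded by the degree in $(X,v_i)$, which we call the \emph{inner degree}. With $|c|=\sum c_i$, let
\[
\Phi\colon R(-1)^{|c|}\longrightarrow R,\qquad N=\ker\Phi,
\]
be the map given by the generators of $\fa$ and its kernel. The map $\Phi$ is $\GL(V)$-equivariant, the basis vectors of its source being invariant, and $N_j=0$ for $j\leq0$. For a graded module $M$ over a polynomial ring $S$, we denote by $K_S(M)$ the Koszul complex of the variables of $S$ on $M$. It represents $M\otimes^{\mathbf L}_S\Bbbk$ and is compatible with linear group actions.

We work in bounded derived categories of rational representations and of equivariant sheaves, and $M[i]$ denotes $M$ placed in homological degree $i$. An object is \emph{built from} a family of objects if it lies in the smallest class that contains this family and $0$, and is closed under isomorphisms, direct summands and extensions. Triangulated functors respect this relation. A bounded complex is built from its terms, placed in their degrees, and a complex with a finite filtration is built from the direct sum of the successive quotients.

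\begin{definition}
A representation of $\GL(V)$ is \emph{exterior} if it is a tensor product of exterior powers of $V^*$; this includes the trivial representation $\Bbbk$. For $a\in\ZZ$, we denote by $\cD_a=\cD_a(V)$ the class of complexes built from the objects $F[i]$ with $F$ exterior and $i\geq a$.
\end{definition}

Let $n\geq1$ and let $\PP=\Proj\Sym V$ be the space of lines in $V^*$. We denote by $\cH$ the kernel of $V\otimes\cO_\PP\to\cO_\PP(1)$. In the rest of this section, $\cO$ and $\RG$ refer to $\PP$.

\begin{lemma}\label{lem:cohom}
For every $b\geq0$ we have:
\begin{enumerate}[(i)]
\item $\bigwedge^bV\otimes\RG(\cO(-k))\in\cD_{1-k}$ for $k\geq1$;
\item $\RG\bigl((\bigwedge^b\cH)(-k)\bigr)\in\cD_{-k}$ for $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D^a=(\Sym^aV)^*$. For $a\geq1$, the dual Koszul complex
\[
\textstyle 0\to D^a\to D^{a-1}\otimes V^*\to D^{a-2}\otimes\bigwedge^2V^*\to\cdots\to\bigwedge^aV^*\to0
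\]
is exact. So $D^a$ is built from the objects $D^{a-j}\otimes\bigwedge^jV^*[1-j]$ with $1\leq j\leq a$, and by induction $D^a\in\cD_{-a}$ for all $a\geq0$.

Item (i): the complex is zero if $k<n$ or $b>n$. Otherwise $\RG(\cO(-k))=\bigwedge^nV^*\otimes D^{k-n}[1-n]$, and the complex is $\bigwedge^{n-b}V^*\otimes D^{k-n}[1-n]$, which lies in $\cD_{1-k}$.

Item (ii): we use induction on $k$. The sheaf $\bigwedge^b\cH=\Omega^b_\PP(b)$ has no cohomology for $b>0$, and $\RG(\cO)=\Bbbk$. This settles $k=0$. For $k\geq1$, consider the exact sequence
\[
\textstyle 0\to(\bigwedge^b\cH)(-k)\to\bigwedge^bV\otimes\cO(-k)\to(\bigwedge^{b-1}\cH)(1-k)\to0,
\]
whose last term is zero if $b=0$. It exhibits our complex as an extension of the complex in (i) by $\RG\bigl((\bigwedge^{b-1}\cH)(1-k)\bigr)[-1]$, and both lie in $\cD_{-k}$.
\end{proof}

We set $\nu(k)=\max\{k-2,0\}$ and note that $\nu(k+a)\leq\nu(k)+a$ for $a\geq0$. Theorem \ref{thm:radical} is the first half of the following statement.

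\begin{proposition}\label{prop:induction}
For all $V$ and $c$, the ideal $\fa$ is radical, and $K_R(N)_\delta\in\cD_{\nu(\delta)}$ for every $\delta\geq1$.
\end{proposition}

\begin{proof}
We argue by induction on $n$. For $n=0$ we have $R=\Bbbk$ and $\fa=0$, and $N=\Bbbk^{|c|}$ is concentrated in degree $1$, so both assertions hold.

Let $n\geq1$. The map $\Phi$ induces a map of sheaves $(B\otimes\cO(-1))^{|c|}\to B\otimes\cO$ on $\PP$. Let $\cS$ be its kernel and $\widetilde\fa$ its image. In each inner degree it is an equivariant map of vector bundles on a homogeneous space. Hence it has constant rank, and its kernel and image commute with passing to a fibre.

Fix $0\neq\xi_0\in V^*$, put $V'=\ker\xi_0$, and choose $w\in V$ with $\xi_0(w)=1$. Let $H\subseteq\GL(V)$ be the stabilizer of the line $\chi=\Bbbk\xi_0$, and let $L=\mathbb G_m\times\GL(V')$ be the Levi subgroup preserving $V=\Bbbk w\oplus V'$. Taking the fibre at $[\xi_0]$ is an equivalence between equivariant quasi-coherent sheaves on $\PP$ and rational representations of $H$. It sends $\cO(-1)$ to $\chi$ and $\cH$ to $V'$. We proceed in four steps.

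\medskip
\noindent\textbf{Step 1: the fibre of $\widetilde\fa$ is a radical ideal.}
With respect to $V=\Bbbk w\oplus V'$, write
\[
v_i=\begin{pmatrix}z_i\\ v_i'\end{pmatrix},\qquad
X=\begin{pmatrix}\alpha&\xi'\\ y&X'\end{pmatrix}.
\]
Let $R'$, $\fa'$, $\Phi'$, $N'$ be the objects attached to $V'$ and to $c_i'=\max\{c_i-1,0\}$, in the variables $X',v_i',\xi'$. Then $B$ is the polynomial ring over $R'$ in $\alpha$, the entries of $y$ and the $z_i$. The subring $R'$ is $L$-stable, and $\mathbb G_m$ acts on $R'_\delta$ through $\chi^\delta$. Each $z_i$ spans a copy of $\chi$.

The fibre of our map of sheaves is the map $\Phi_0\colon(\chi\otimes B)^{|c|}\to B$ with entries $h_{i,k}=\xi_0X^kv_i$. We have $h_{i,0}=z_i$. By induction on $k$, the $V'$-component of $X^kv_i$ is $X'^kv_i'+\sum_{l<k}h_{i,l}X'^{k-1-l}y$. Therefore
\[
h_{i,k+1}=\xi'X'^kv_i'+\alpha h_{i,k}+\sum_{l<k}(\xi'X'^{k-1-l}y)\,h_{i,l}.
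\]
The coefficients $\alpha$ and $\xi'X'^jy$ are $L$-invariant. So, after a homogeneous, $L$-equivariant and unitriangular change of basis in the source,
\begin{equation}\label{eq:fibre}
\Phi_0=(\mathbf z,\Phi'),\qquad\text{where }\mathbf z=(z_i\mid c_i\geq1).
\end{equation}
Thus the cokernel of $\Phi_0$ is a polynomial ring over $R'/\fa'$, and it is reduced by induction.

\medskip
\noindent\textbf{Step 2: the Koszul complex of $\cS$.}
We claim that the complex of sheaves $\cC=K_B(\cS)$ is built from the objects
\begin{equation}\label{eq:blocks}
F\otimes\cO(-k)[i],\qquad F\text{ exterior},\quad k\geq1,\quad i\geq\nu(k).
\end{equation}

The fibre of $\cC$ is $K_B(\ker\Phi_0)$. Project $\ker\Phi_0$ to the second group of coordinates in \eqref{eq:fibre}. The kernel of this projection is the module $\Syz(\mathbf z)$ of syzygies of $\mathbf z$, and its image consists of the vectors that $\Phi'$ maps into the ideal $(\mathbf z)$. So $\ker\Phi_0$ has an $L$-equivariant filtration with successive quotients
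\[
\Syz(\mathbf z),\qquad\chi\otimes(\mathbf z)^{\oplus|c'|},\qquad N'\otimes_{R'}B/(\mathbf z).
\]
The first two modules are resolved by truncations of the Koszul complex of $\mathbf z$. Hence their complexes $K_B$ are built from the objects $\chi^k[k-2]$ with $k\geq2$. For the third module, $K_B$ is quasi-isomorphic to a finite direct sum of complexes
\[
\chi^{\delta+a}\otimes K_{R'}(N')_\delta[a],\qquad\delta\geq1,\quad a\geq0,
\]
where only $\GL(V')$ acts on the second factor. By induction, $K_{R'}(N')_\delta[a]\in\cD_{\nu(\delta+a)}(V')$. Altogether, as a complex of representations of $L$, the fibre of $\cC$ is built from objects $\chi^k\otimes F'[i]$ with $k\geq1$, $i\geq\nu(k)$ and $F'$ exterior for $\GL(V')$.

We now pass from $L$ to $H$. The fibre of $\cC$ is exact in all but finitely many inner degrees, and is finite-dimensional in each. In each inner degree, the weights of $\mathbb G_m$ define a finite filtration by $H$-subcomplexes, because $\mathbb G_m$ acts on the unipotent radical of $H$ with a single non-zero weight. The direct sum of the successive quotients is the same complex of $L$-representations, with trivial action of the unipotent radical. It follows that $\cC$ is built from objects $\mathcal F(-k)[i]$ with $k\geq1$ and $i\geq\nu(k)$, where $\mathcal F$ is a tensor product of exterior powers of $\cH^*$.

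Finally, $\cH^*$ is the cokernel of $\cO(-1)\to V^*\otimes\cO$. So $\bigwedge^a\cH^*$ has a resolution with $\bigwedge^{a-b}V^*\otimes\cO(-b)$ in homological degree $b$, for $0\leq b\leq a$. Since $\nu(k+b)\leq\nu(k)+b$, the claim follows.

\medskip
\noindent\textbf{Step 3: $\fa$ is radical.}
Fix $j\geq1$. For an object \eqref{eq:blocks}, the complex $\RG(\cO(j-k))[i]$ has no homology in negative degrees. Indeed, the homology lies in degree $i\geq0$ if $k\leq j$, vanishes if $j<k<j+n$, and lies in degree $i-(n-1)\geq k-n-1\geq0$ if $k\geq j+n$. By Step 2, $\RG(\cC(j))$ has no homology in negative degrees either.

We deduce that
\begin{equation}\label{eq:vanish}
H^b(\PP,\cS(j))=0\qquad\text{for all }b>0,\ j\geq1 .
\end{equation}
Otherwise, let $b>0$ be the largest index for which this $B$-module is non-zero. By the hypercohomology spectral sequence, the homology of $\RG(\cC(j))$ in degree $-b$ is $H^b(\PP,\cS(j))\otimes_B\Bbbk$. This is non-zero by the graded Nakayama lemma, a contradiction.

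By \eqref{eq:vanish} for $b=1$, we have $\fa_j=H^0(\PP,\widetilde\fa(j))$ for $j\geq1$. In other words, $(R/\fa)_j$ injects into $H^0(\widetilde Z,\cO_{\widetilde Z}(j))$, where $\widetilde Z=\Proj(R/\fa)\subseteq\PP\times\Spec B$. The orbit map $\GL(V)\to\PP$ has sections locally in the Zariski topology, so $\widetilde Z\to\PP$ is a locally trivial fibration. Its fibre is reduced by Step 1, hence $\widetilde Z$ is reduced. Thus $R/\fa$ has no non-zero homogeneous nilpotent of positive degree. As $(R/\fa)_0=B$ and the nilradical is homogeneous, $R/\fa$ is reduced.

\medskip
\noindent\textbf{Step 4: the Koszul complex of $N$.}
We have $N_j=0$ for $j\leq0$, and by \eqref{eq:vanish} we have $N_j=H^0(\PP,\cS(j))\simeq\RG(\cS(j))$ for $j\geq1$. Therefore $K_R(N)_\delta$ is obtained by applying $\RG$ to the tensor product of $\cC$ with
\[
\textstyle\bigwedge^{\delta-1}V\otimes\cO(1)\to\bigwedge^{\delta-2}V\otimes\cO(2)\to\cdots\to\cO(\delta),
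\]
where $\cO(\delta)$ has homological degree $0$. This truncated Koszul complex is quasi-isomorphic to $(\bigwedge^{\delta-1}\cH)(1)[\delta-1]$. By Step 2, $K_R(N)_\delta$ is then built from the complexes
\[
\textstyle F\otimes\RG\bigl((\bigwedge^{\delta-1}\cH)(1-k)\bigr)[i+\delta-1],
\]
with $F$, $k$, $i$ as in \eqref{eq:blocks}. By Lemma \ref{lem:cohom} (ii), these lie in $\cD_{i+\delta-k}\subseteq\cD_{\delta-2}$, which proves the assertion for $\delta\geq2$. For $\delta=1$, they lie in $\cD_i$ if $k=1$, and in $\cD_{i+2-k}$ if $k\geq2$, by Lemma \ref{lem:cohom} (i). In both cases they lie in $\cD_0$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For integers $0\leq r\leq m$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Quot^{r,\ell}(\cE)$ is reduced for every vector bundle $\cE$ of rank $m$ on $\PP^1$ and every $\ell$;
\item $\min\{r,m-r\}\leq1$.
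\end{enumerate}
When they fail, there is no bound on the order of the nilpotents of these schemes.
\end{theorem}

\begin{proof}
If $2\leq r\leq m-2$, we apply Theorem \ref{thm:nonred} to weights for which $a$ and $b$ are as large as we please.

Assume (ii). By Theorem \ref{thm:cover} and Corollary \ref{cor:Z}, it suffices to show that the scheme $Z$ is reduced whenever $|\cJ|=r$ and $|\cI|=m-r$. If $\cI$ or $\cJ$ is empty, $Z$ is an affine space. If $\cJ=\{j\}$, we use Theorem \ref{thm:radical} with $c_i=\max\{d_j-d_i-1,0\}$. If $\cI=\{i\}$, we use the same theorem for the space $V^*$, the transpose of $X$, the vectors $\xi_j$ and the linear form $v_i$.
\end{proof}

\begin{corollary}
The scheme $\Quot_{\PP^1}(\cE)$ is reduced for all $\cE$ of rank $m$ if and only if $m\leq3$.
\end{corollary}

\section{Tangent spaces and generic smoothness}\label{sec:tangent}

The next observation locates the nilpotents of Section \ref{sec:nonred}. It is elementary, and we claim no priority for it; compare the study of the locally free locus in \cite{LL}.

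\begin{proposition}\label{prop:tangent}
The scheme $\Quot_{\PP^1}(\cE)$ and its reduction have the same tangent space at every closed point. In particular, $\Quot_{\PP^1}(\cE)$ is generically smooth.
\end{proposition}

\begin{proof}
Let $\cE\to\cQ$ be a closed point. Its kernel $\cK$ is a sum of line bundles. So it suffices to consider a decomposition $\cK=\cL\oplus\cK'$, with $\cL$ a line bundle, and a tangent vector $\theta\in\Hom(\cL,\cQ)\subseteq\Hom(\cK,\cQ)$. We have an exact sequence
\[
0\longrightarrow\cL\stackrel{\iota}{\longrightarrow}\cE/\cK'\longrightarrow\cQ\longrightarrow0 .
\]
As $\Ext^1(\cL,\cL)=0$, the map $\theta$ lifts to $\widetilde\theta\colon\cL\to\cE/\cK'$. The maps $\iota+\lambda\widetilde\theta$ are injective for $\lambda$ in a neighbourhood of $0\in\Af^1$. By Lemma \ref{lem:flat}, their cokernels form a flat family of quotients of $\cE$, whose tangent vector at $0$ is $\pm\theta$. The base of this family is reduced, so $\theta$ is tangent to the reduction.

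At a smooth point of the reduction, the dimension of the tangent space therefore equals the local dimension, and the Quot scheme itself is smooth.
\end{proof}

\section{An example: rank two quotients of $\cO(2)\oplus\cO^2\oplus\cO(-2)$}\label{sec:example}

Up to a twist, the smallest weight vector satisfying \eqref{eq:gaps} is $(-2,0,0,2)$. Here $a=b=1$ and $n=3$, and $U=(1)e_1\oplus(x_1^3)e_3$ gives a chart of $\Quot^{2,1}(\cE)$. The open subscheme of Proposition \ref{prop:rankfour} has eleven coordinates: three for the monic cubic $u$, four for $p$, and $\varphi_0,\varphi_1,\psi_0,\psi_1$. Its equations are
\begin{equation}\label{eq:example}
\varphi_0\psi_0=0,\qquad\varphi_0\psi_1+\varphi_1\psi_0=0,\qquad\varphi_1\psi_1=0 .
\end{equation}
The function $\eta=\varphi_1\psi_0$ is non-zero and is annihilated by $\varphi_0,\varphi_1,\psi_0,\psi_1$. Hence this open subscheme has two irreducible components of dimension $9$, given by $\varphi=0$ and $\psi=0$, and an embedded component of dimension $7$ along their intersection.

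At a point of the intersection, the marked basis \eqref{eq:markedfour} is $\{e_1,\,ue_3-pe_2\}$, and the corresponding exact sequence is
\[
0\longrightarrow\cO(2)\oplus\cO(-3)\longrightarrow\cO(2)\oplus\cO^2\oplus\cO(-2)\longrightarrow\cO(3)\oplus\cO(-2)\longrightarrow0 .
\]
Thus the conjecture fails even on the locus of locally free quotients.

As a check, at this point $\Hom(\cK,\cQ)$ has dimension $11$ and the obstruction space $\Ext^1(\cK,\cQ)=H^1(\PP^1,\cO(-4))$ has dimension $3$, in agreement with \eqref{eq:example}. The reduced union of the two components would need four equations, one more than the obstruction space allows.

\section{Conclusions}

Using marked bases over quasi-stable modules, we covered every Quot scheme of a vector bundle on $\PP^1$ by charts defined by the equations $\xi_jX^kv_i=0$ (Theorems \ref{thm:cover} and \ref{thm:eq}). With a single vector or a single linear form, these equations generate a radical ideal (Theorem \ref{thm:radical}). With two of each, they can express the vanishing of a product of two polynomials (Proposition \ref{prop:rankfour}). This determines the ranks in which Ramkumar's conjecture holds (Theorem \ref{thm:main}).

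One may also ask which individual bundles have only reduced Quot schemes. By Theorem \ref{thm:nonred}, it is necessary that at most one index $i$ satisfies $\min_l d_l+2\leq d_i\leq\max_l d_l-2$. We do not know whether this condition is sufficient when $m\geq4$.

\end{document}
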